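\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}
\def\Ben{\mathfrak B}\def\Cen{\mathfrak C}\def\ba{{\bf a}}
\def\Fc{\mathcal F}\def\Lc{\mathcal L}\def\Mc{\mathcal M}\def\Vc{\mathcal V}
\def\on{\operatorname}
\def\Sym{\on{Sym}}\def\Perv{\on{Perv}}\def\Fun{\on{Fun}}
\def\Mod{\on{Mod}}\def\Hom{\on{Hom}}\def\RG{{\rm R}\Gamma}
\def\pf{\noindent{\sl Proof:} }
\def\step#1{\vskip.2cm\noindent\underline{\sl Step #1.} }

\title{PROBs and perverse sheaves on symmetric products\\ of complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
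\maketitle

\begin{abstract}
Kapranov and Schechtman identified perverse sheaves on $\Sym^n(\CC)$, smooth along the strata of given multiplicities, with representations of the degree $n$ block of the PROB of graded bialgebras. We extend this theorem to $\Sym^n(X)$ for every complex manifold $X$, with coefficients in any ring. For a Riemann surface, the PROB is spread over $X$ and acquires one more relation, of antipode type. For $\dim X\geq 2$, it is replaced by the PROP of commutative and cocommutative graded bialgebras with an action of $\pi_1(X)$.

For $X\neq\PP^1$ we give explicit bases for all morphism spaces. We also show that, over a field and for $n\geq2$, the perverse sheaves recover the constructible derived category exactly when $X$ is a Riemann surface other than $\PP^1$.
\end{abstract}

\section{Introduction. The main result}

Throughout, $R$ is an associative ring, $X$ is a connected complex manifold of dimension $d\geq1$, and $n\geq 1$. Categories presented by generators and relations are $\ZZ$-linear, and $\Fun$ stands for additive functors.

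\paragraph{PROBs and PROPs of graded bialgebras.}
A {\em graded bialgebra} in a braided monoidal category is a family $(A_m)_{m\geq0}$, $A_0={\bf 1}$, with associative multiplications $\mu_{a,b}:A_a\otimes A_b\to A_{a+b}$ and coassociative comultiplications $\Delta_{a,b}:A_{a+b}\to A_a\otimes A_b$. These are identities when $a$ or $b$ vanishes, and they satisfy
\begin{equation}\label{eq:comp}
\Delta_{a',b'}\,\mu_{a,b}=\sum(\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}})(1\otimes\tau\otimes1)(\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}).
\end{equation}
Here $\tau$ is the braiding, and $\|o_{ij}\|$ runs over the non-negative integer $2\times2$ matrices with row sums $a,b$ and column sums $a',b'$.

Following \cite{KS1}, let $\Ben$ be the braided monoidal category (colored PROB) freely generated by a graded bialgebra $(\ba_m)$. Its block $\Ben_n$ has the objects $\ba_\alpha=\ba_{\alpha_1}\otimes\cdots\otimes\ba_{\alpha_r}$, where $\alpha$ is an ordered partition of $n$. For a group $G$, let $\Cen^G$ be the symmetric monoidal category (colored PROP) freely generated by a commutative and cocommutative graded bialgebra on which $G$ acts by automorphisms. Its blocks are denoted $\Cen^G_n$.

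\paragraph{Bialgebras on a manifold.}
In Definition \ref{def:B} we attach to $X$ a category $\Ben_n(X)$. An object is a finite set of disjoint cubes in $X$, with positive weights adding up to $n$. Up to isomorphism it is just a partition of $n$. Morphisms are generated by moving the cubes, cutting a cube in two ($\Delta$), and joining two cubes ($\mu$).

The relations are the bialgebra axioms, commutativity and cocommutativity if $d\geq2$, and an {\em arch relation}. The last one has the shape of the antipode identity $\mu(S\otimes 1)\Delta=0$, with a half-turn of a cube in the role of $S$.

\paragraph{Symmetric products and perverse sheaves.}
We stratify $Y=\Sym^n(X)$ by the multiplicities of a $0$-cycle. Let $D(Y;R)$ be the derived category of complexes of sheaves of $R$-modules whose cohomology is locally constant on the strata. No boundedness or finiteness is imposed. Let $\Perv(Y;R)$ be the heart of its middle perverse t-structure.

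\begin{thm}\label{thm:main}
(a) For every $X$ and $R$, hyperbolic stalks give an equivalence
\[
\Perv(\Sym^n(X);R)\simeq\Fun(\Ben_n(X),\Mod_R).
\]
(b) We have $\Ben_n(\CC)\simeq\Ben_n$. If $d\geq2$, then $\Ben_n(X)\simeq\Cen_n^{\pi_1(X)}$.
\end{thm}

Thus for $d\geq2$ the category of perverse sheaves depends only on $n$, $R$ and $\pi_1(X)$, and not even on $d$. The case $X=\CC$ is the main theorem of \cite{KS1}, of which we obtain an independent proof. Finite-dimensional stalks and other abelian categories of coefficients are covered by Remark \ref{rem:coef}.

\begin{thm}\label{thm:basis}
Let $X\neq\PP^1$, and let $z,w$ be objects of $\Ben_n(X)$ with weights $(\alpha_i)$, $(\beta_j)$. Then $\Hom(z,w)$ is a free abelian group, with a basis of morphisms $\mu\circ\gamma\circ\Delta$ indexed as follows.

(a) For $d=1$: by an ordered partition of each $\alpha_i$, an ordered partition of each $\beta_j$, and a weight-preserving braid $\gamma$ in $X$ from the first collection of parts to the second.

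(b) For $d\geq2$: by the isomorphism classes of bipartite multigraphs on the fixed vertex sets $\{i\}$ and $\{j\}$. Each edge carries a positive weight and an element of $\pi_1(X)$, and the weights add up to $\alpha_i$ at $i$ and to $\beta_j$ at $j$.
\end{thm}

In particular, this determines all morphism spaces of the PROB $\Ben$.

\begin{thm}\label{thm:der}
(a) If $X$ is a Riemann surface other than $\PP^1$, then $D(Y;R)$ is equivalent to the derived category of $\Fun(\Ben_n(X),\Mod_R)$. Moreover, the realization functor $D^b(\Perv(Y;R))\to D^b(Y;R)$ is an equivalence.

(b) Let $R$ be a field and $n\geq2$. For every other $X$, the realization functor is not an equivalence.
\end{thm}

\paragraph{The simplest example.}
Let $n=2$. A functor has two values, at $\ba_1\otimes\ba_1$ and at $\ba_2$, linked by $\mu$ and $\Delta$. By \eqref{eq:comp}, $\tau=\Delta\mu-1$. For $X=\CC$ the only condition is that $\tau$ be invertible, which is the classical description of perverse sheaves on a disk. For simply connected $X$ with $d\geq2$, the conditions are $\tau^2=1$, $\mu\tau=\mu$ and $\tau\Delta=\Delta$. They reduce to
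\[
\mu\Delta\mu=2\mu,\qquad\Delta\mu\Delta=2\Delta .
\]

\paragraph{Discussion.}
Theorem \ref{thm:main} extends two earlier results.

(1) The theorem of Kapranov and Schechtman \cite{KS1} for $X=\CC$. It was carried over to $0$-cycles on $\CC$ with coefficients in a monoid in \cite{KS2}, and we do the same for all $X$ in Theorem \ref{thm:monoid}. A generalization in another direction, to quotients by Weyl groups, is in \cite{KSSY}. It was noted in \cite{KS0} that other Riemann surfaces call for a ribbon structure. The arch relation shows that the twist is determined by the bialgebra itself.

(2) The theorem of Braden and Mautner \cite{BM} for $X=\CC^2$. It identifies perverse sheaves over a field with modules over the Hilbert--Schur algebra, and its proof uses the Hilbert scheme. By Theorem \ref{thm:main}, the same algebra serves for every simply connected $X$ with $d\geq2$, and it is Morita equivalent to $\Cen^{\{1\}}_n$ over that field.

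Several ideas below are borrowed. Horizontal comultiplication and vertical multiplication come from \cite{KS1}. Hyperbolic stalks appear in \cite{FKS}, and Proposition \ref{prop:two} is an elementary case of hyperbolic localization \cite{Br}. The plan of corepresenting these stalks by projective objects is that of \cite{BM}. Filtering projectives by strata is as in \cite[\S3]{BGS}; see \cite{Gu} for recent criteria for the realization functor to be an equivalence. The normal form $\mu\gamma\Delta$ is analogous to Pirashvili's \cite{Pi}, and $\Ben_n(X)$ is modelled on skein categories \cite{Co}.

We do not find a basis for $X=\PP^1$, nor an algebraic model of $D(Y;R)$ in the cases of Theorem \ref{thm:der}(b).

\paragraph{Outline of the paper.}
In \S\ref{sec:box} we define $\Ben_n(X)$ and find spanning sets for its morphisms. In \S\ref{sec:stalk} we make $\Ben_n(X)$ act on hyperbolic stalks and show that these stalks are exact. In \S\ref{sec:proj} we compute the objects which corepresent them and deduce the theorems.

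\section{Graded bialgebras and configurations of boxes}\label{sec:box}

\paragraph{Boxes.}
Put $I=[-1,1]$, $J=(-1,1)$ and $Q=I^d\times I^d$, with coordinates $(u,v)$. Let $\iota:Q\to Q$ change the signs of $u_1$ and $v_1$. A {\em box} is an orientation-preserving smooth embedding $\varphi:Q\to X$, where $\varphi$ is identified with $\varphi\iota$. Either of these two maps is a {\em parametrization} of the box. A {\em configuration} $z$ is a finite set of disjoint boxes $\varphi_i$ with positive weights $m_i$, $\sum m_i=n$. We write $|z|$ for the number of boxes.

Let $j_r:Y^r\hookrightarrow Y$ be the set of cycles supported on exactly $r$ points. It is a disjoint union of strata of complex dimension $dr$, and $Y^{\geq r}=\bigcup_{s\geq r}Y^s$ is open in $Y$. If $|z|=r$, then $c(z)=\sum m_i\varphi_i(0)$ lies in $Y^r$.

By shrinking the boxes, one sees that the space of configurations of $r$ boxes is weakly equivalent to a bundle over $Y^r$ with fiber $(SO(2d)/\langle\iota\rangle)^r$. So every homotopy class of paths from $c(y)$ to $c(y')$ lifts to a path from $y$ to $y'$. Two lifts differ by a product of {\em half-turns}. A half-turn is a loop in which one box shrinks, rotates through $\pm\pi$ in its $(u_1,v_1)$-plane, and expands again.

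The {\em horizontal halves} of a box are obtained by precomposing it with $u_1\mapsto(u_1\pm2)/3$. The {\em vertical halves} are obtained from $v_1\mapsto(v_1\pm2)/3$. Both unordered pairs are independent of the parametrization.

Let $\lambda:Q\to Q$ be the map $v_1\mapsto(v_1-1)/2$, whose image is $\{v_1\leq0\}$. Fix a box $\kappa:Q\to Q$, involving only the coordinates $u_1,v_1$, with two properties: its vertical halves are the horizontal halves of $\lambda$, and it maps $\{|v_1|<1/3\}$ into $\{v_1>0\}$. Thus $\kappa$ is an arch whose two legs are the halves of $\lambda$.

\paragraph{The category $\Ben_n(X)$.}

\begin{Defi}\label{def:B}
The objects of $\Ben_n(X)$ are the configurations. The morphisms are generated by:
\begin{itemize}
\item Homotopy classes of paths of configurations, which compose as in the fundamental groupoid.
\item Morphisms $\Delta_{a,b}:z\to z'$ and $\mu_{a,b}:z''\to z$, for each box of $z$ of weight $a+b$ with $a,b>0$. Here $z'$, resp.\ $z''$, has this box replaced by its horizontal, resp.\ vertical, halves with weights $a$ and $b$.
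\end{itemize}
Boxes of weight $0$ are discarded. Accordingly, $\Delta_{m,0}$ and $\Delta_{0,m}$ denote the linear paths shrinking a box to a horizontal half. Likewise $\mu_{m,0}$ and $\mu_{0,m}$ denote the linear paths expanding a vertical half to the box. The following relations are imposed, in the presence of any further boxes.
\begin{itemize}
\item[(R1)] $\Delta\gamma=\gamma'\Delta$ and $\gamma\mu=\mu\gamma''$. Here $\gamma$ is a path, and $\gamma',\gamma''$ are the paths obtained from it by replacing one moving box by its halves.
\item[(R2)] Operations $\mu$, $\Delta$ on different boxes commute.
\item[(R3)] The two ways of cutting a box by $\Delta$ into three pieces of weights $a,b,c$ agree, once their targets are joined by the linear path. The same holds for $\mu$.
\item[(R4)] For a box of weight $a+b=a'+b'$,
\[
\Delta_{a',b'}\,\mu_{a,b}=\sum(\mu_{o_{11},o_{21}}\,\mu_{o_{12},o_{22}})(\Delta_{o_{11},o_{12}}\,\Delta_{o_{21},o_{22}}).
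\]
The sum is as in \eqref{eq:comp}. Each term passes through the four quarters of the box, with weights $o_{ij}$.
\item[(R5)] ({\em Arch relation.}) For a parametrized box $\varphi$ of weight $m$, we have $\sum_{a+b=m}\mu_{a,b}\Delta_{a,b}=0$. Here $a,b\geq0$, the morphism $\Delta_{a,b}$ cuts $\varphi\lambda$, and $\mu_{a,b}$ joins the resulting pieces into $\varphi\kappa$.
\item[(R6)] If $d\geq2$, then $\omega\Delta_{a,b}=\Delta_{b,a}$. Here $\omega$ is a path exchanging the horizontal halves through sub-boxes of the form (rectangular subcube of $I^d$)${}\times I^d$. Likewise $\mu_{b,a}\omega=\mu_{a,b}$, with $u$ and $v$ interchanged.
\end{itemize}
\end{Defi}

We abbreviate $\Hom_{\Ben_n(X)}(z,w)$ to $\Ben(z,w)$.

\paragraph{Monomials.}
Parametrize the boxes of $z$ and $w$. Given an ordered partition of each weight of $z$, cut the boxes accordingly by $\Delta$, always cutting the last piece. We call the result $y$ a {\em horizontal refinement} of $z$, and denote the composite by $\Delta_{z,y}:z\to y$. {\em Vertical refinements} $y'$ of $w$ and morphisms $\mu_{y',w}:y'\to w$ are defined in the same way. A {\em monomial with $r$ strands} is a morphism
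\[
\mu_{y',w}\circ\gamma\circ\Delta_{z,y},\qquad |y|=|y'|=r,\quad\gamma\text{ a path from $y$ to $y'$.}
\]
For $d=1$, its {\em shape} consists of $y$, $y'$ and the class of $\gamma$ in $Y^r$. For $d\geq2$, its shape is the isomorphism class of the following graph. The vertices are the boxes of $z$ and of $w$, and each strand gives an edge. The edge is labelled by its weight and by the homotopy class of the strand, seen as a path in $X$ between the centers of two boxes. Shapes are thus the data listed in Theorem \ref{thm:basis}. We choose one monomial of each shape.

\begin{prop}\label{prop:span}
The chosen monomials span $\Ben(z,w)$.
\end{prop}

\pf Call the largest number of boxes along a word in the generators its {\em height}. Let $\Ben_{\geq r}$ be the span of the words of height $\geq r$.

\step1 {\em A word of height $r$ is a combination of monomials with at least $r$ strands.} Say that a letter $\mu$ or $\Delta$ has level $s$ if it connects configurations of $s$ and $s+1$ boxes. Consider a subword $\Delta\gamma\mu$ of level $s$. Move $\gamma$ past $\mu$ by (R1), and then apply (R2) or (R4). Each resulting word has two fewer letters of level $s$, all its new letters have level $>s$, and its height is no smaller. The vector counting the letters of levels $1,\dots,n-1$ decreases lexicographically, so the process stops.

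We are left with words in which every $\Delta$ is applied before every $\mu$. By (R1)--(R3), such a word equals a monomial.

\step2 {\em Monomials of the same shape, with $r$ strands, agree up to sign modulo $\Ben_{\geq r+1}$.} The terms $(m,0)$ and $(0,m)$ of (R5) are two paths from $\varphi\lambda$ to $\varphi\kappa$, one through each leg. They differ by a half-turn. The other terms pass through one more box. Hence a half-turn equals $-1$ modulo $\Ben_{\geq r+1}$. This settles the case $d=1$.

Let $d\geq2$. By (R1), (R3) and (R6), permutations of the pieces inside a box can be absorbed into $\Delta_{z,y}$ and $\mu_{y',w}$. So we may assume that the two monomials have the same $y$ and $y'$, and that their strands are pairwise homotopic in $X$. The diagonals in $X^r$ have real codimension $2d>2$. Therefore the two paths are homotopic in $Y^r$, and again they differ by half-turns.

\vskip.2cm
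Since $\Ben_{\geq n+1}=0$, the proposition follows by descending induction on $r$. \qed

\section{Hyperbolic stalks as a functor on $\Ben_n(X)$}\label{sec:stalk}

All spaces below have finite cohomological dimension, so the usual sheaf operations apply to unbounded complexes. We use the following standard fact \cite[Prop.~2.7.8]{KaS}.

\begin{lem}\label{lem:hom}
Let $T$ be an interval or a square, and let $W$ be locally compact. Let $\mathcal G$ be a complex on $T\times W$ whose cohomology is locally constant on each $T\times\{x\}$. Then $\mathcal G$ is pulled back from $W$. In particular, for an interval $T$:

(a) $\RG(T\times W,\mathcal G)\to\RG(T'\times W,\mathcal G)$ is an isomorphism for each nonempty subinterval $T'$.

(b) $\RG_c(T\times W,\mathcal G)=0$ if $T$ is half-open.
\end{lem}

\paragraph{The action of the generators.}
For $S\subset Q$, let $Y_z(S)\subset Y$ consist of the cycles having degree $m_i$ in $\varphi_i(S)$ for each $i$. It lies in $Y^{\geq|z|}$. The {\em hyperbolic stalk} of $\Fc\in D(Y;R)$ at $z$ is
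\[
\Phi_z(\Fc)=\RG_c\bigl(Y_z(I^d\times J^d),\Fc\bigr).
\]
In the notation of Definition \ref{def:B}, the set $Y_z(I^d\times J^d)$ contains $Y_{z'}(I^d\times J^d)$ as a closed subset and $Y_{z''}(I^d\times J^d)$ as an open subset. We let $\Delta$ act by restriction and $\mu$ by extension by zero.

For a path $(z_t)$, the sets $Y_{z_t}(I^d\times J^d)$ form a trivial family over $[0,1]$, in which each point stays in one stratum. By Lemma \ref{lem:hom}, the direct image with proper supports of $\Fc$ to $[0,1]$ is constant. This gives the {\em transport} $\Phi_{z_0}(\Fc)\simeq\Phi_{z_1}(\Fc)$. The same argument over a square shows that it depends only on the homotopy class of the path.

\begin{prop}\label{prop:rel}
These maps satisfy (R1)--(R6). So $z\mapsto\Phi_z(\Fc)$ is a functor on $\Ben_n(X)$, natural in $\Fc$.
\end{prop}

\pf A continuous family of closed or open inclusions induces a morphism of direct images on $[0,1]$. Therefore restriction and extension by zero commute with transport. This gives (R1).

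Now keep the ambient box fixed and move sub-boxes inside it. For $\Delta$, the paths in (R3) and (R6) are families of closed subsets of $I^d\times J^d$. For $\mu$, they are families of open subsets. So (R3) and (R6) hold. For the same reason, the paths $\Delta_{m,0}$, $\Delta_{0,m}$ act by restriction, and $\mu_{m,0}$, $\mu_{0,m}$ act by extension by zero.

The other relations follow from transitivity and base change. If $U$ is open and $V$ is closed in $W$, then the two composites
\begin{equation}\label{eq:bc}
\RG_c(U)\to\RG_c(W)\to\RG_c(V),\qquad\RG_c(U)\to\RG_c(U\cap V)\to\RG_c(V)
\end{equation}
are equal. This gives (R2). In (R4), the sets $U$ and $V$ come from the vertical and the horizontal halves. Then $U\cap V$ is a disjoint union indexed by the matrices $\|o_{ij}\|$, and the relation follows.

For (R5), let $S\subset Q$ be given by $v_1>-1$ and $|v_k|<1$ for $k\geq2$. Define $W$ like $Y_z(I^d\times J^d)$, but using $S$ in the box $\varphi$. Then $\lambda(I^d\times J^d)$ is open in $S$ and $\kappa(I^d\times J^d)$ is closed in $S$. They meet in the two legs. By \eqref{eq:bc}, the sum in (R5) factors through $\RG_c(W,\Fc)$.

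Identify the range $(-1,1]$ of $v_1$ with $[0,\infty)$. Translating all the points in $\varphi(S)$ simultaneously along this coordinate gives $W\simeq[0,\infty)\times W_0$, where $W_0$ is the set of cycles whose least coordinate is $0$. Translation preserves the strata, so $\RG_c(W,\Fc)=0$ by Lemma \ref{lem:hom}(b). \qed

\paragraph{Two formulas for a hyperbolic stalk.}
Put
\[
N_z=Y_z(0\times J^d),\qquad K_z=Y_z(J^d\times0),\qquad U_z=Y_z(J^d\times J^d).
\]
Then $U_z$ is open in $Y$, and $K_z$ is closed in $U_z$.

\begin{prop}\label{prop:two}
There are natural isomorphisms
\[
\RG_c(N_z,\Fc)\simeq\Phi_z(\Fc)\simeq\RG_{K_z}(U_z,\Fc).
\]
On the left, $\mu$ acts by extension by zero. On the right, $\Delta$ acts by restriction to an open subset.
\end{prop}

\pf For a cycle in $W=Y_z(Q)$, let $|u|$, resp.\ $|v|$, be the largest absolute value of a $u$-, resp.\ $v$-coordinate of its points. Rescaling all $u$-coordinates, or all $v$-coordinates, by one positive factor preserves the strata. Put $O=Y_z(I^d\times J^d)=\{|v|<1\}$.

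Rescaling $u$ identifies $O\setminus N_z$ with $(0,1]\times\{|u|=1\}$. By Lemma \ref{lem:hom}(b), restriction to $N_z$ is an isomorphism on $\RG_c$. It commutes with $\mu$ by \eqref{eq:bc}.

Next put $K=Y_z(I^d\times0)$. As $W$ is compact, $\Phi_z(\Fc)$ is the relative cohomology $\RG(W,W\setminus O;\Fc)$. Consider the restriction maps
\[
\RG(W,W\setminus O)\longleftarrow\RG(W,W\setminus K)\longrightarrow\RG(O,O\setminus K)\longrightarrow\RG(U_z,U_z\setminus K_z).
\]
The first is an isomorphism by Lemma \ref{lem:hom}(a), because $W\setminus K\simeq(0,1]\times(W\setminus O)$. The second is excision. For the third, cover $O$ by $U_z=\{|u|<1\}$ and $\{|u|>0\}$. Over $\{|u|>0\}$, both $O$ and $O\setminus K$ are products with $(0,1]$, and $U_z$ corresponds to $(0,1)$. So Lemma \ref{lem:hom}(a) and Mayer--Vietoris apply. All three maps commute with restriction to horizontal halves. \qed

\paragraph{Exactness.}

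\begin{prop}\label{prop:exact}
The functors $\Phi_z$ are t-exact for the perverse t-structure, commute with direct sums, and are jointly conservative. Further, let $\Lc$ be a complex on $Y^r$ with locally constant cohomology. Put $\Lc_!=j_{r!}\Lc[dr]$ and $\Lc_*=j_{r*}\Lc[dr]$.

(a) If $|y|=r$, then $\Phi_y(\Lc_!)=\Phi_y(\Lc_*)=\Lc_{c(y)}$, and paths act by parallel transport. These identifications are canonical up to sign.

(b) Consider the maps
\[
\mu:\bigoplus_{y'}\Phi_{y'}(\Lc_!)\to\Phi_z(\Lc_!),\qquad\Delta:\Phi_z(\Lc_*)\to\bigoplus_y\Phi_y(\Lc_*),
\]
where $y'$, resp.\ $y$, runs over the vertical, resp.\ horizontal, refinements of $z$ with $r$ boxes. If $\Lc$ is a local system, then $H^0(\mu)$ is surjective and $H^0(\Delta)$ is injective.

(c) If $d=1$, both maps are isomorphisms for every $\Lc$.
\end{prop}

\pf The sets $N_z\cap Y^r$ and $K_z\cap Y^r$ are submanifolds of $Y^r$ of real dimension and codimension $dr$. By Proposition \ref{prop:two},
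\[
\Phi_z(\Lc_!)=\RG_c(N_z\cap Y^r,\Lc)[dr],\qquad\Phi_z(\Lc_*)=\RG(K_z\cap Y^r,\Lc\otimes{\rm or}),
\]
where ${\rm or}$ is the normal orientation sheaf. So $\Lc\mapsto\Phi_z(\Lc_!)$ is right t-exact and $\Lc\mapsto\Phi_z(\Lc_*)$ is left t-exact. Every $\Fc$ is an iterated extension of the $j_{r!}j_r^*\Fc$, and also of the $j_{r*}j_r^!\Fc$. Hence $\Phi_z$ is t-exact. It commutes with direct sums because $\RG_c$ does.

If $|y|=r$, then $N_y\cap Y^r\simeq J^{dr}$ is a cell, and $\Phi_y$ kills all complexes supported outside $Y^{\geq r}$. This gives (a). If $\Fc\neq0$, take the largest $r$ with $j_r^*\Fc\neq0$. Then $\Phi_y(\Fc)\neq0$ for some $y$ with $|y|=r$, which proves conservativity.

The manifold $N_z\cap Y^r$ consists of configurations of $r$ weighted points in a union of copies of $J^d$. Each of its components contains one of the open cells $N_{y'}\cap Y^r$. Likewise, each component of $K_z\cap Y^r$ contains one of the cells $K_y\cap Y^r$. Part (b) now follows from the description of $H_c^{dr}$ by coinvariants and of $H^0$ by invariants. For $d=1$, each component is itself a cell and contains exactly one of the smaller cells. This gives (c). \qed

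\section{The category $\Ben_n(X)$ and projective perverse sheaves}\label{sec:proj}

\paragraph{The objects $P_z$.}
In this paragraph and the next, $R=\ZZ$.

\begin{lem}
For each $z$ there is an object $P_z\in{}^pD^{\leq0}(Y;\ZZ)$ with a class $\xi\in H^0\Phi_z(P_z)$ which corepresents the functor $H^0\Phi_z$ on $D(Y;\ZZ)$.
\end{lem}

\pf A complex of sheaves $\Fc$ lies in $D(Y;\ZZ)$ if and only if $\RG(U_x,\Fc)\to\RG(U_{x'},\Fc)$ is an isomorphism whenever the configuration $x'$ is obtained from $x$ by replacing each box by a smaller one inside it. Indeed, $U_x$ is a conical neighborhood of each point of $U_x\cap Y^{|x|}$, so the condition is necessary. Conversely, the condition identifies $\RG(U_x,\Fc)$ with the stalk at each such point, which gives local constancy.

Thus $D(Y;\ZZ)$ is the right orthogonal of a set of objects, stable under shifts, in the derived category of a Grothendieck category. The inclusion of such a subcategory has a left adjoint \cite{AJS}. Let $P_z$ be the value of this adjoint on the constant sheaf on $K_z$, extended by zero. It corepresents $H^0\Phi_z$ by Proposition \ref{prop:two}. It lies in ${}^pD^{\leq0}$ because $H^0\Phi_z$ vanishes on ${}^pD^{\geq1}$. \qed

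\paragraph{The hyperbolic stalks of $P_z$.}

\begin{prop}\label{prop:key}
Let $X\neq\PP^1$. The map
\[
\Ben(z,w)\longrightarrow H^0\Phi_w(P_z),\qquad b\mapsto b\xi,
\]
is bijective, and the chosen monomials form a basis of $\Ben(z,w)$. If $d=1$, then $\Phi_w(P_z)$ is concentrated in degree $0$.
\end{prop}

\pf By Proposition \ref{prop:span}, it suffices to show that the map is surjective and that the images of the chosen monomials are independent. Write $P=P_z$.

\step1 {\em A filtration.} Let $P^{\geq r}$ be the extension by zero of $P|_{Y^{\geq r}}$. So $P^{\geq1}=P$ and $P^{\geq n+1}=0$. There are triangles $P^{\geq r+1}\to P^{\geq r}\to j_{r!}j_r^*P$ with all terms in ${}^pD^{\leq0}$. Let $\Mc$ be the local system $\mathcal H^{-dr}(j_r^*P)$. By t-exactness we get an exact sequence
\begin{equation}\label{eq:seq}
H^0\Phi_w(P^{\geq r+1})\to H^0\Phi_w(P^{\geq r})\to H^0\Phi_w(\Mc_!)\to0.
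\end{equation}
Let $y$ be a horizontal refinement of $z$ with $r$ boxes. Then $\Phi_y(P^{\geq r})=\Phi_y(P)$, so $\Delta_{z,y}\xi$ is a class of $P^{\geq r}$. Denote its image in $H^0\Phi_y(\Mc_!)=\Mc_{c(y)}$ by $\xi_y$. For a monomial $b=\mu_{y',w}\gamma\Delta_{z,y}$, the class $b\xi$ therefore lifts to the middle term of \eqref{eq:seq}, and the lift maps to $\mu_{y',w}\gamma\,\xi_y$.

\step2 {\em Surjectivity.} Let $\Lc$ be as in Proposition \ref{prop:exact}. By adjunction and naturality, the composite
\begin{equation}\label{eq:adj}
\Hom(j_r^*P,\Lc[dr])=H^0\Phi_z(\Lc_*)\overset{\Delta}{\longrightarrow}\bigoplus_yH^0(\Lc_{c(y)})
\end{equation}
evaluates a morphism on the classes $\Delta_{z,y}\xi$. If $\Lc$ is a local system, the source is $\Hom(\Mc,\Lc)$, and the map is injective by Proposition \ref{prop:exact}(b). Take for $\Lc$ the quotient of $\Mc$ by the local subsystem generated by the $\xi_y$. The quotient map then vanishes, so the $\xi_y$ generate $\Mc$.

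By Proposition \ref{prop:exact}(a) and (b), the classes $\mu_{y',w}\gamma\,\xi_y$ span $H^0\Phi_w(\Mc_!)$. Descending induction on $r$ in \eqref{eq:seq} proves surjectivity.

\step3 {\em Independence for $d=1$.} Since $X\neq\PP^1$, the strata are aspherical \cite{FN}. Let $\Lc^y$ be the local system on $Y^r$ freely generated by the homotopy classes of paths starting at $c(y)$. It is the direct image with proper supports of the constant sheaf on a contractible covering. Hence $\Hom(\Lc^y,\Lc)=H^0(\Lc_{c(y)})$ for every complex $\Lc$ with locally constant cohomology.

The classes $\Delta_{z,y}\xi$ thus define a morphism $\bigoplus_y\Lc^y[r]\to j_r^*P$. By Proposition \ref{prop:exact}(c), the map \eqref{eq:adj} is bijective for every $\Lc$. So this morphism is an isomorphism by the Yoneda lemma. Applying Proposition \ref{prop:exact}(c) once more,
\[
\Phi_w(j_{r!}j_r^*P)=\bigoplus_{y,y'}\Lc^y_{c(y')}.
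\]
This is a free abelian group in degree $0$. The classes $\mu_{y',w}\gamma\,\xi_y$ of the chosen monomials with $r$ strands form a basis of it. Therefore every $\Phi_w(P^{\geq r})$ is concentrated in degree $0$, the sequences \eqref{eq:seq} are short exact, and independence follows.

\step4 {\em Independence for $d\geq2$.} Let $b_\Gamma$ be the chosen monomial of shape $\Gamma$. Suppose that a nontrivial combination $\sum c_\Gamma b_\Gamma$ kills $\xi$. Then it kills $H^0\Phi_z(\Fc)$ for all $\Fc$. Among the graphs with $c_\Gamma\neq0$, take one with the least number $r$ of edges. Let its edge $e\in\{1,\dots,r\}$ have weight $m_e$ and path class $g_e$, and run from the box $s(e)$ of $z$ to the box $t(e)$ of $w$.

Consider the finite map $\pi:X^r\to Y$, $(x_e)\mapsto\sum m_ex_e$. Let $\mathcal E$ be the local system on $X^r$ freely generated by $r$-tuples of path classes starting at the centers of the boxes $s(e)$. Put $\Fc=\pi_*\mathcal E[dr]$.

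For a configuration $x$, the set $\pi^{-1}Y_x(I^d\times J^d)$ is a disjoint union of copies of $(I^d\times J^d)^r$. The copies are indexed by the maps $f$ from $\{1,\dots,r\}$ to the boxes of $x$ that are compatible with the weights. Once the boxes are parametrized, $H^0\Phi_x(\Fc)$ has a basis of pairs $(f,(p_e))$, where $p_e$ is a path class from the center of $s(e)$ to the center of $f(e)$.

In these bases, $\Delta$ sums over the ways of distributing the labels $e$ between the two halves. The operation $\mu$ merges the labels, and a path of parametrized boxes carries them along. There are no signs, because the factors of $X^r$ are ordered. When $|x|=r$, each box holds one label, so a change of parametrizations multiplies all basis vectors by one common sign.

Monomials with more than $r$ strands act on $\Fc$ by zero, since no map $f$ exists for $|x|>r$. Let $\Gamma'$ have $r$ edges, and apply $b_{\Gamma'}$ to the vector $(s,(\text{constant paths}))$. The coefficient of $(t,(g_e))$ in the result is, up to sign, the number of isomorphisms $\Gamma\to\Gamma'$. Hence $c_\Gamma\,|\on{Aut}\Gamma|=0$, a contradiction. \qed

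\vskip.2cm
This proves Theorem \ref{thm:basis}.

\paragraph{Comparison with $\Ben_n$ and $\Cen_n^G$.}
We prove Theorem \ref{thm:main}(b). As an ordinary category, $\Ben_n$ is generated by colored braids and by the morphisms $1\otimes\mu\otimes1$ and $1\otimes\Delta\otimes1$. Its relations are the naturality of braids, the commutation of operations on different factors, and the bialgebra axioms. The category $\Cen^G_n$ has the same presentation, with braids replaced by $G$-labelled permutations and with (co)commutativity added. The rewriting in Proposition \ref{prop:span} applies to both categories, and no half-turns occur. So their morphisms are spanned by monomials, one for each shape.

Fix a parametrized box in $X$. Call a sub-box {\em rectilinear} if it is obtained by a translation and a positive scaling in each coordinate. Rectilinear configurations with weights $\alpha_1,\dots,\alpha_r$, in which $u_1+v_1$ increases from each center to the next, form a contractible space. We identify them with each other by paths in this space, and send $\ba_\alpha$ to one of them made of small cubes. Both pairs of halves of a cube are ordered by $u_1+v_1$, so we can send $\mu$ and $\Delta$ to their namesakes.

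Let $X=\CC$, and send braids to rectilinear paths. The two sides of the $2\times2$ grid in (R4) read it by rows and by columns. These two orders differ by a single crossing of the two middle quarters, and we take this crossing to be the positive one. Then (R4) becomes \eqref{eq:comp}, and (R1)--(R3) give the other relations. We obtain a functor $\Ben_n\to\Ben_n(\CC)$.

Let $d\geq2$ and $G=\pi_1(X)$. A full turn of a box is homotopic to a loop which, after shrinking, rotates the box in the $(u_1,u_2)$-plane. This rotation fixes $0\times J^d$ pointwise. By Proposition \ref{prop:two} it acts trivially on hyperbolic stalks, so by Proposition \ref{prop:key} it is the identity in $\Ben_n(X)$. Consequently, the morphism defined by a path of {\em parametrized} boxes depends only on the permutation and on the classes of the strands in $X$. We send $G$-labelled permutations to such paths. The relations follow from (R1)--(R4) and (R6), and we obtain a functor $\Cen_n^G\to\Ben_n(X)$.

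Both functors are essentially surjective. Each takes the spanning monomials to monomials of the same shape, which form a basis by Proposition \ref{prop:key}. So both are equivalences. \qed

\paragraph{Proof of Theorem \ref{thm:main}(a).}
Propositions \ref{prop:rel} and \ref{prop:exact} give an exact conservative functor
\[
\Phi:\Perv(Y;R)\longrightarrow\Fun(\Ben_n(X),\Mod_R).
\]
A complex is perverse exactly when all its hyperbolic stalks lie in degree $0$. So $\Perv(Y;R)$ is closed under direct sums, and $\Phi$ preserves them.

\step1 Let $X\neq\PP^1$. The object $P_z^R=P_z\otimes^L_\ZZ R$ corepresents $H^0\Phi_z$ on $D(Y;R)$ and lies in ${}^pD^{\leq0}$. Hence $\overline P_z={}^pH^0(P_z^R)$ corepresents $\Phi_z$ on $\Perv(Y;R)$. By exactness and conservativity, the $\overline P_z$ are projective generators.

The projection formula gives $\Phi_w(P_z^R)=\Phi_w(P_z)\otimes^LR$, and $\Phi_w(P_z)$ lies in degrees $\leq0$. So Proposition \ref{prop:key} yields
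\[
\Phi(\overline P_z)=\Ben(z,-)\otimes R .
\]
These are projective generators of the functor category, and
\[
\Hom(\overline P_z,\Fc)=\Phi_z(\Fc)=\Hom(\Phi\overline P_z,\Phi\Fc).
\]
Taking presentations by direct sums of these generators shows that $\Phi$ is fully faithful and essentially surjective.

\step2 Let $X=\PP^1$. The open sets $\Sym^n(X\setminus p)$, $p\in X$, cover $Y$. Their finite intersections are symmetric products of punctured spheres, where Step 1 applies. Perverse sheaves and their morphisms glue over open covers \cite[\S2.1]{BBD}, and $\Phi$ commutes with restriction to open subsets of $X$. Moreover, every configuration misses some point $p$. So every object and every generator $\mu$, $\Delta$ comes from some $\Ben_n(X\setminus p)$, and every path is a composite of paths that do.

A natural transformation of functors on $\Ben_n(X)$ is therefore the same as a compatible family of transformations on the $\Ben_n(X\setminus p)$. Hence $\Phi$ is fully faithful.

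Now let $E$ be a functor on $\Ben_n(X)$. Its restrictions correspond to perverse sheaves $\Fc_p$ on $\Sym^n(X\setminus p)$. Step 1 for two and three punctures provides gluing isomorphisms and the cocycle condition. Let $\Fc$ be the glued perverse sheaf. The isomorphisms $\Phi_z(\Fc)\simeq E(z)$ do not depend on the point $p$ missed by $z$, and they commute with all the generators. So $\Phi(\Fc)\simeq E$. \qed

\begin{rem}\label{rem:coef}
Let $\Vc\subset\Mod_R$ be a full subcategory closed under kernels, cokernels and extensions, for example that of finite-dimensional vector spaces. Then perverse sheaves with stalk cohomology in $\Vc$ correspond to $\Fun(\Ben_n(X),\Vc)$.

Indeed, the Fox--Neuwirth decomposition cuts $N_z$ into finitely many cells, each inside a stratum. One cell lies in $Y^{|z|}$ and the others lie in $Y^{\geq|z|+1}$. So $\Phi_z(\Fc)$ is an iterated extension of shifts of the stalk at $c(z)$ and of stalks on $Y^{\geq|z|+1}$. The claim follows by descending induction on $|z|$.

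Every small abelian category $\Vc$ arises in this way. To see this, embed $\Vc^{\rm op}$ in its Ind-completion and apply $\Hom(-,E)$, where $E$ is the product of all terms of chosen injective resolutions of its objects. This version of the Freyd--Mitchell embedding preserves $\Hom$ and $\on{Ext}^1$.
\end{rem}

\paragraph{Proof of Theorem \ref{thm:der}.}
(a) By Proposition \ref{prop:key}, $\Phi_w(P_z^R)=\Ben(z,w)\otimes R$ lies in degree $0$. So the $P_z^R$ are perverse, and $\Hom(P_w^R,P_z^R[i])=0$ for $i\neq0$. By Proposition \ref{prop:exact}, they are compact generators of $D(Y;R)$. An algebraic triangulated category with direct sums and such a set of generators is the derived category of modules over the category which the generators form \cite{Ke}. This is the first claim.

Further, $\Hom(P^R_z,\Fc[i])=0$ for perverse $\Fc$ and $i\neq0$. Using projective resolutions, we see that the $\on{Ext}$ groups in $\Perv(Y;R)$ agree with those in $D(Y;R)$. This means that the realization functor is an equivalence \cite[3.1.16]{BBD}.

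\vskip.2cm
(b) Let $R=k$ be a field, and suppose that the realization functor is an equivalence. Take $z$ with $n$ boxes and put $P=P^k_z$. For perverse $\Fc$, the map $P\to{}^pH^0(P)$ induces a bijection on $\Hom(-,\Fc[i])$ for all $i$, since both groups vanish for $i\neq0$. Hence ${}^p\tau_{<0}P=0$, and $j_n^*P=\Mc[dn]$ for a local system $\Mc$.

By adjunction and Proposition \ref{prop:exact}(a), $\Mc$ corepresents the stalk at $c(z)$ on local systems, and it has no higher $\on{Ext}$ into them. So $\Mc$ is the direct image with proper supports of $k$ from the universal cover $\widetilde Y$ of $Y^n$, and $\widetilde Y$ is $k$-acyclic.

Let $\widetilde X$ be the universal cover of $X$. Taking the first point of an ordered configuration gives a fibration $\widetilde Y\to\widetilde X$ whose fiber is a nonempty manifold. Let $p$ and $q$ be the top degrees in which the base and the fiber have nonzero homology over $k$. The Serre spectral sequence gives $H_{p+q}(\widetilde Y;k)\neq0$. So $\widetilde X$ is $k$-acyclic, which excludes $X=\PP^1$.

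If $d\geq2$, then $\widetilde Y$ is the complement in $\widetilde X^n$ of a nonempty locally finite union of complex submanifolds of codimension $d$. Poincar\'e duality gives $H_{2d}(\widetilde X^n,\widetilde Y;k)\neq0$. Since $\widetilde X^n$ is acyclic, $H_{2d-1}(\widetilde Y;k)\neq0$. This is a contradiction. \qed

\paragraph{Cycles with coefficients in a monoid.}
As in \cite{KS2}, let $L$ be a finitely generated commutative monoid with a compatible total order, in which $0$ is the least element and all lower intervals are finite. Fix a nonzero $n\in L$ and an integer $N\geq1$. Now let $Y$ be the space of $0$-cycles on $X$ with coefficients in $L$, of degree $n$, supported on at most $N$ points. It is a finite-dimensional space stratified by multiplicities \cite[\S1]{KS2}. For the Boolean monoid it is a skeleton of the Ran space of $X$. Define $\Ben^L_n(X)$ by Definition \ref{def:B}, with weights in $L\setminus\{0\}$.

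\begin{thm}\label{thm:monoid}
$\Perv(Y;R)$ is equivalent to the category of functors $\Ben_n^L(X)\to\Mod_R$ which vanish on all configurations of more than $N$ boxes.
\end{thm}

\pf Replace $\Ben_n(X)$ by the quotient of $\Ben^L_n(X)$ in which those configurations become zero. Define $Y_z(S)$ inside the present $Y$. It is empty for $|z|>N$, so the hyperbolic stalks vanish on such $z$.

The proof of Theorem \ref{thm:main}(a) used three properties of the weights. First, a sum of nonzero weights is nonzero, so a box is occupied exactly when its weight is nonzero. Second, a weight has finitely many ordered partitions into a given number of parts. This makes the sums in (R4) and (R5), and the sets of refinements with $r$ boxes, finite. Both properties hold in $L$. Third, the number of boxes and of points is bounded, which ends the rewriting and starts the descending inductions. The bound is now $N$.

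The sets $Y_z(S)$ are no longer products over the boxes, but this was never used. The geometric arguments involve only open and closed inclusions, the weighted configuration spaces $Y^r$, and isotopies, rescalings and translations of points. These motions preserve the number of points, and hence preserve $Y$. So Propositions \ref{prop:span}, \ref{prop:rel}, \ref{prop:two}, \ref{prop:exact} and \ref{prop:key} hold as before, for monomials with at most $N$ strands. The two steps in the proof of Theorem \ref{thm:main}(a) then apply unchanged. \qed

\end{document}
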